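\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Non-divergent geodesic rays in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Green, two different rays from a point diverge in any Riemannian plane without conjugate points whose curvature is bounded below. We show that this fails already in dimension three. There is a complete smooth metric on $\R^3$, with bounded sectional curvature and without conjugate points, in which two rays from one point return infinitely often to within a fixed distance of each other. This answers a question recorded by Burns and Matveev in the lowest dimension in which it was open.
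\end{abstract}
\maketitle

\section{Introduction}

A complete simply connected Riemannian manifold $M$ has no conjugate points exactly when any two of its points lie on only one geodesic. This is the case if the curvature is nonpositive, and then different rays from a point separate at least linearly. Green \cite{Gre54} proved that on a plane without conjugate points, with curvature bounded below, the distance between such rays still tends to infinity. He later stated this in all dimensions \cite{Gre56}, but that proof is incomplete. Each initially vanishing Jacobi field does tend to infinity \cite[Proposition 2.9]{Ebe73}, but the argument needs uniformity with respect to the geodesic; see \cite{EO76}.

Examples of Gulliver \cite{Gul75}, Ballmann--Brin--Burns \cite{BBB87} and Burns \cite{Bur92} show that several features of nonpositive curvature are lost without conjugate points. Divergence of rays is known under further hypotheses, such as the absence of focal points \cite{EO76,OS76}. It is the condition that yields visibility in \cite{Ebe72}, and it is a hypothesis in \cite{CKW21}. Burns and Matveev \cite{BM21} list the general case among their open problems.

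\begin{question}\label{q}
Let $\alpha\ne\beta$ be geodesics with $\alpha(0)=\beta(0)$ in a complete simply connected manifold without conjugate points. Does $d(\alpha(s),\beta(s))$ tend to infinity with $s$?
\end{question}

We answer it in the negative for three-manifolds, under Green's hypotheses.

\begin{theorem}\label{main}
There is a complete smooth Riemannian metric on $\R^3$, without conjugate points and with sectional curvatures in $[-1,1]$, that has two different unit speed rays $\alpha,\beta$ with $\alpha(0)=\beta(0)$ and
\[
\liminf_{s\to\infty}d(\alpha(s),\beta(s))<\infty,\qquad \limsup_{s\to\infty}d(\alpha(s),\beta(s))=\infty .
\]
\end{theorem}

By Green's theorem the dimension cannot be lowered. It can be raised by adding Euclidean factors. We make no claim about universal covers of closed manifolds.

A related picture appears in the work of Ge and Guijarro \cite{GG20}, although none of their theorems is needed. They use the fact that in a plane a line cannot cross another one twice, and play this confinement against pairs of lines that spread apart, either for all large times (hyperbolic pairs) or along a sequence (weak hyperbolic pairs). The same confinement explains Green's theorem. If $\alpha$ and $\beta$ are joined by infinitely many short transversals, every ray between them has to cross all of these, and its Jacobi field cannot keep growing.

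We start from a surface that does contain such a strip, with infinitely many \emph{necks} of bounded width. Its geodesics move across the strip like a pendulum with energy $e$. The rays $\alpha,\beta$ are the separatrices $e=0$, and the confined geodesics are those with $e<0$. We then add a third direction along which the necks open up. A force proportional to $e$ pushes the confined geodesics to the open side and does not act on $\alpha$ or $\beta$. The two rays thus spread apart only in the weak sense.

The proof has two parts. Section \ref{s:column} defines a Riemannian manifold with corners $(B,g)$, which we call the column, and a slightly smaller column $\Omega\subset B$ containing the two rays.

\begin{prop}\label{p:column}
The parameters of the column can be chosen so that no geodesic segment in $(B,g)$ contains a pair of conjugate points.
\end{prop}

\begin{prop}\label{p:ext}
For such parameters there are a simply connected open set $M$ with $\Omega\subset M\subset B$ and a complete smooth metric $\tilde g\ge g$ on $M$, equal to $g$ on $\Omega$, with bounded sectional curvature and without conjugate points.
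\end{prop}

The first proposition uses monotone quadratic forms, a standard device in hyperbolic dynamics \cite{LW95}. The second attaches a strongly negatively curved collar, as is done for compact manifolds with strictly convex boundary in \cite{CEG23}. Our boundary is noncompact and only weakly convex, so we give a separate proof.

\subsection{Some properties of Jacobi fields}
A segment has no conjugate points if and only if its index form is positive definite on normal fields vanishing at the ends. If a coordinate $t$ increases along a geodesic, the other coordinates $q$ and their momenta $\pi$ solve a Hamiltonian system $\cH(t,q,\pi)$ with time $t$. The endpoints are conjugate exactly when a nonzero solution of the linearized system has $\delta q=0$ at both. We call these solutions Jacobi fields too. They satisfy
\begin{equation}\label{e:Q}
(\delta q\cdot\delta\pi)'=\cH_{\pi\pi}(\delta\pi,\delta\pi)-\cH_{qq}(\delta q,\delta q).
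\end{equation}
Along curves, a dot is the derivative in arc length and a prime the derivative in $t$.

\section{A column with infinitely many necks}\label{s:column}

Throughout, $\eps>0$ is a sufficiently small absolute constant. Until Section \ref{s:ext}, the letters $C,c$ and the symbols $O(\cdot)$, $\asymp$ denote absolute positive constants and bounds, independent of $\eps$. Put $\omega(\theta)=\cos^2\theta$. Fix a smooth $\chi:\R\to[0,1]$, supported in $(-1,1)$, with $\chi=1$ on $[-\frac14,\frac14]$ and $\int\chi=1$.

\subsection{Necks}
\begin{definition}
A \emph{neck} consists of numbers $\eta\in(0,\frac1{10})$ and $T$, and smooth functions $\xi,W$ on $[-1,4]$, with the following properties.
\begin{enumerate}
\item $\eta\le\xi\le3$, $0\le\xi_x\le1$ and $|\xi_{xx}|\le C/\xi$. Also $\xi=x$ on $[2\eta,2]$, and $\xi$ is constant for $x\le0$ and for $x\ge3$. We put $A=1/(\eps^2\xi)$.
\item $W=\frac\eta2(x-1)^2+V$, where $V=0$ on $[3\eta,\frac32]$, and outside this interval $V_{xx}$ is positive and increases with the distance from it.
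\item $\eps T\ge4\max A$ and $\|W\|_{C^4}\le\eps\eta T$.
\end{enumerate}
\end{definition}
We have $\xi\asymp x+\eta$ for $x\ge-\eta/2$, and
\begin{equation}\label{e:W}
\begin{gathered}
W_{xx}\ge\eta\ \text{ and }\ |W_x|\le2W_{xx}\ \text{ on }[0,3],\\
|W_x|\le\eta+3\eta W_{xx}\ \text{ on }[0,3\eta].
\end{gathered}
\end{equation}
A neck defines two functions of $(t,x)$ by
\begin{equation}\label{e:neck}
a^2=\eps^2t^2+\chi(t/T)A(x)^2,\qquad f=1+W(x)\chi(t/T)/T .
\end{equation}
For $|t|\le T$ we have $\max(A,\eps|t|)\le a\le2\eps T$.

\subsection{The metric}
Take a sequence of necks, indexed by $n\ge1$, and large numbers $R_1<R_2<\cdots$ and $L_0,L_1,\dots$. The symbol $C_n$ denotes constants depending only on $\eps$ and the $n$-th neck. Each $R_n$ will be large in terms of that neck, with $R_n\eta_n\ge100T_n$. The $L_n$ are chosen last, with $L_{n-1},L_n\ge R_n^6$.

Put $t_0=-L_0/2$ and $t_{n+1}=t_n+L_n$. On $|t-t_n|\le T_n$, $n\geq1$, a region we also call the $n$-th neck, define $a,f$ by \eqref{e:neck} with $t-t_n$ in place of $t$. On the rest of $[t_n,t_{n+1}]$ put
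\[
f=1,\qquad a=\eps L_n\,\Delta\big((t-t_n)/L_n\big).
\]
Here $\Delta$ is a fixed smooth function, equal to $\min(s,1-s)$ outside $(\frac13,\frac23)$, at least $\frac13$ inside, and constant near $\frac12$.

Let $m(t)$ equal $R_1$ at first and increase from $R_n$ to $R_{n+1}$ on $[t_n+\sqrt{L_n},t_n+L_n/3]$. Interpolate $\log m$ slowly in the variable $\log(t-t_n)$. For large $L_n$ we can arrange that on this interval
\[
a\ge4m,\qquad |\partial_t^k\log m|\le(\eps/a)^k\quad(1\le k\le4).
\]
With $\varphi=a^{-2}$, define
\begin{equation}\label{e:g}
g=m^2dx^2+(1+\varphi\omega)\,(f^2dt^2+a^2d\theta^2),
\end{equation}
\begin{align*}
B&=\{t\ge-1,\ -1/m\le x\le3+1/m,\ |\theta|\le2\},\\
\Omega&=\{t\ge0,\ 0\le x\le3,\ |\theta|\le\tfrac74\}.
\end{align*}
The sections $t=(t_{n-1}+t_n)/2$, $n\ge2$, cut $B$ into \emph{blocks}, each containing one neck. In the $n$-th block $a\ge c\max(\eps^{-2},\eps|t-t_n|)$. Hence $\varphi\le C\eps^4$, and $\int\varphi\,dt\le C\eps$ along any curve in a block on which $t$ is monotone.

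Where $m$ is constant we write $r=mx$. There, in the coordinates $(t,r,\theta/\eps)$,
\begin{equation}\label{e:der}
|\partial^k\log g_{tt}|+|\partial^k\log g_{\theta\theta}|\le C(\eps/a)^k\qquad(k=1,2).
\end{equation}
Likewise the sectional curvature is $O(\eps^2/a^2)$ outside the necks. Since $R_n$ is large, $g$ has uniformly bounded derivatives up to order four in the coordinates $(t,m_0x,a_0\theta)$ at unit scale around any point, where $m_0,a_0$ are the values of $m,a$ at that point.

\subsection{The geodesic equations}
Along a unit speed geodesic put
\[
u=m^2\dot x,\qquad p=(a^2+\omega)\dot\theta,\qquad \kappa=\sqrt{1-u^2/m^2}.
\]
The momentum $u$ is constant outside the necks, and $|\dot p|\le\kappa^2\varphi$.

Call a geodesic \emph{steep} if $\varphi p^2\ge\eps\kappa^2$ at some point. On any other geodesic $|\dot t|\asymp\kappa>0$. We orient it by increasing $t$, and its Hamiltonian is
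\begin{equation}\label{e:H}
\cH=-f\sqrt{\kappa^2(1+\varphi\omega)-\varphi p^2}.
\end{equation}
Write $P=p/\kappa$, $e=P^2-\omega$, $S=\sqrt{1-\varphi e}$ and $D=f(1+\varphi\omega)/S$. Regard $G=fS$ as a function of $(t,r,e)$. Where $m$ is constant, put $u/m=\tanh\nu$. Hamilton's equations become
\begin{equation}\label{e:eq}
\begin{aligned}
r'&=D\sinh\nu,&\nu'&=G_r\cosh\nu,\\
\theta'&=f\varphi P/S,\qquad&P'&=f\varphi\omega_\theta/(2S)+PG_r\sinh\nu .
\end{aligned}
\end{equation}

\section{Steep geodesics and short geodesics}

\subsection{Steep geodesics}
\begin{lemma}\label{l:steep}
Suppose that a geodesic $\gamma$ in $B$ is steep, or has a point at which $a\ge m$ and $|u|\ge m/2$. Then $\gamma$ has finite length and no conjugate points.
\end{lemma}
\begin{proof}
Suppose first that at some point $a=a_0\ge m$ and $m^2\dot x^2+\varphi p^2\ge\eps$. This covers the second hypothesis, and a steep point with $a\ge m$. On a subsegment through this point of length at most $100a_0/\sqrt\eps$, the functions $a,m$ change by a factor $1+O(\sqrt\eps)$. So the subsegment misses the necks, $u$ is constant, and $p$ changes by $O(1/(\sqrt\eps a_0))$, which is much less than $\sqrt\eps a_0$. Thus one of $|\dot x|,|\dot\theta|$ stays above $\sqrt\eps/(2a_0)$, and $\gamma$ has length at most $8a_0/\sqrt\eps$. The curvature along it is $O(\eps^2/a_0^2)$, so it has no conjugate points.

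Now let $\gamma(s_0)$ be a steep point with $a<m$. If $\kappa(s_0)=0$, then $\gamma$ is an $r$-line and the estimate at the end of the proof applies with $\kappa=0$. Otherwise put $p_0=|p(s_0)|>0$. Let $K$ be a large absolute constant, fixed before $\eps$. Consider a subsegment containing $s_0$ on which $m=R$ is constant, and whose length $\ell$ satisfies
\begin{equation}\label{e:len}
\ell\le Ka_0^2/p_0,
\end{equation}
where $a_0$ is now the minimum of $a$ on the subsegment.

Put $\kappa_0=p_0/(\sqrt\eps a_0)$, so that $\kappa(s_0)\le\kappa_0$. By \eqref{e:der}, the momentum $g_{tt}\dot t$ has derivative $O(\eps\kappa^2/a)$. As long as $\kappa\le2\kappa_0$, this momentum changes by $O(K\sqrt\eps\,\kappa_0)$ and $p$ changes by $O(K\eps^3p_0)$. By continuity,
\begin{equation}\label{e:kappa}
\kappa\le2\kappa_0,\qquad|p|\ge p_0/2,\qquad \ell\max\kappa\le2Ka_0/\sqrt\eps
\end{equation}
on the whole subsegment. In particular, the variation of $t$ changes $a(t,x)$, for fixed $x$, by less than $a_0$.

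We claim that $a\le Ca_0$ on half of the subsegment, with $C$ independent of $K$. This is clear if it misses the necks. If it meets the $n$-th neck, then $a_0\le C_n$ and $|\ddot r|\le C_n\kappa^2/R$. By \eqref{e:kappa}, $x$ is within $C_n/R^2$ of an affine function of arc length. Hence $\xi\asymp x+\eta$ is comparable to its maximum on half of the subsegment, and the claim follows from \eqref{e:neck}.

Equality in \eqref{e:len} would therefore make $\theta$ vary by at least $cK>4$, which is impossible. Also the subsegment cannot reach the region where $m$ varies, since $a\ge4m$ there. Letting it grow, we see that \eqref{e:len} and \eqref{e:kappa} hold for all of $\gamma$.

Finally, compute the second variation of energy in the coordinates $(t,r,\theta/\eps)$, in which $g$ is diagonal with coefficients at least $1$. By \eqref{e:der} and Cauchy's inequality it is at least
\[
\int\tfrac12|\dot Y|^2-C(\eps\kappa/a)^2|Y|^2\,ds,
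\]
in Euclidean norms. Since $\eps\ell\max\kappa/a_0\le2K\sqrt\eps$, this is positive by Wirtinger's inequality.
\end{proof}

It follows that \emph{no geodesic ray stays in a compact subset of $B$}. Such a ray would not be steep, so $\int\kappa\,ds<\infty$. As $\kappa^2$ is Lipschitz, $\kappa\to0$, and the ray would leave $B$ in the $x$-direction.

\subsection{Geodesics that miss the necks}
Put $Q=\delta x\,\delta u+\delta\theta\,\delta p$.

\begin{lemma}\label{l:flight}
Let $\gamma$ be a segment that is not steep and misses the necks. Then $\gamma$ has no conjugate points. Suppose also that $|u|\le m/2$, and consider a nonzero Jacobi field with $\delta x=\delta\theta=0$ at one end. Then the increment of $Q$ along $\gamma$ exceeds $2\max\delta\theta^2$.
\end{lemma}
\begin{proof}
Assume $|u|\le m/2$ and put $E=\int(\delta u^2/m^2+\varphi\,\delta p^2)\,dt$. From \eqref{e:H},
\[
|\delta\theta'|\le C\varphi(|\delta p|+|\delta\theta|)+C\sqrt\varphi\,|\delta u|/m .
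\]
Since $\int\varphi\le C\eps$, we get $\max\delta\theta^2\le C\eps E$. In particular $E>0$. The Hamiltonian does not depend on $x$, and $|\cH_{\theta\theta}|\le C\varphi$. By \eqref{e:Q} the increment of $Q$ is at least $cE-C\eps\max\delta\theta^2$. This proves both assertions when $|u|\le m/2$.

Suppose that $|u|>m/2$ at some point. If $a\ge m$ there, use Lemma \ref{l:steep}. Otherwise $t$ varies by at most $Cm$ along $\gamma$, so $a\le2m$ and $m$ is constant along $\gamma$. The metric is then a product, and we may replace $\gamma$ by its projection to the $(t,\theta)$-plane, for which $u=0$.
\end{proof}

\subsection{Short geodesics}
\begin{lemma}\label{l:short}
There is $\sigma_n\in(0,1)$, depending only on $\eps$ and the $n$-th neck, such that the following holds for large $R_n$. A segment that is not steep, meets the $n$-th neck, and has $t$-length $\ell\le\sigma_nR_n^2$, has no conjugate points.
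\end{lemma}
\begin{proof}
Here $m=R=R_n$, and we use \eqref{e:eq}. Let $\bar\varphi=\max\varphi$ and $\bar P^2=1+\max P^2$ along the segment. Outside the neck $G_r=0$. In the neck,
\begin{equation}\label{e:G}
|G_r|+R\xi|G_{rr}|+(1+P^2)|G_{re}|\le C\,\frac{(1+P^2)\varphi^2A^2+\eps\eta}{R\xi}.
\end{equation}
There are two cases. In case (I), $|\nu|\ge1$ throughout. In case (II), $|\nu|\le1$ somewhere. Then $|\nu|\le2$ throughout, because $|(\tanh\nu)'|\le C_n/R$ in the neck. In both cases
\begin{equation}\label{e:int}
\int_{\rm neck}\frac{\varphi^2A^2}{R\xi}\cosh\nu\,dt\le C\bar\varphi,\qquad
\int_{\rm neck}\frac{\eps\eta}{R\xi}\cosh\nu\,dt\le C\eps .
\end{equation}
Indeed, in case (I) $r$ is monotone, $\cosh\nu\,dt\le C|dr|$, $\varphi^2A^2\le\min(\bar\varphi^2A^2,A^{-2})$ and $\xi\asymp x+\eta$. In case (II) the integrals are at most $C_n\bar\varphi/R$ and $C_n/R$.

Put $j=1/(1+P^2)$. By \eqref{e:eq}, \eqref{e:G} and \eqref{e:int}, $|j'|\le k_1j+k_2$ with $\int k_1\le C\eps$ and $\int k_2\le C\bar\varphi$. At a point where $\varphi=\bar\varphi$ we have $j\ge\bar\varphi/(2\eps)$. So $j$ is constant up to a factor $2$. Consequently
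\[
\bar P^2\bar\varphi\le C\eps,\qquad\bar P\le C_n,\qquad\int\bar P\varphi\,dt\le C .
\]
For large $\bar P$, the last inequality holds because $P$ keeps its sign and $\theta$ varies by at most $4$. Let $I$ be the integral over the neck of $\cosh\nu$ times the right side of \eqref{e:G}, with $\bar P^2$ in place of $1+P^2$. Then $I\le C\eps$, and $I\le C_n/R$ in case (II).

Take a Jacobi field with $\delta r=\delta\theta=0$ at both ends, and put
\[
X=\max_{\rm neck}\frac{|\delta r|}{R\xi},\qquad
\cN=X+\max|\delta\nu|+\frac{\max|\delta P|}{\bar P}+\max|\delta\theta| .
\]
Then $|\delta\varphi|\le C\varphi X$, $|\delta e|\le C\bar P^2\cN$, and
\[
|\delta D|+|\delta\log(f/S)|\le C(\bar P^2\varphi+\eps\mathbf 1_{\rm neck})\cN\le C\eps\cN .
\]
Linearizing the equations for $\nu$ and $P$ gives
\[
\osc\delta\nu\le CI\cN,\qquad\osc\delta P\le C\eps\bar P\cN .
\]
The function $\delta r'=D\cosh\nu\,\delta\nu+\sinh\nu\,\delta D$ has integral zero. Hence a weighted mean of $\delta\nu$ is $O(\eps\cN)$, and $\max|\delta\nu|\le C\eps\cN$.

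In case (I), integrate $\delta r'$ from the end where $r$ is smallest. This gives $|\delta r|\le C\eps\cN R\xi$. In case (II), using again that $\int\delta r'=0$,
\[
\max|\delta r|\le C\ell\osc\delta\nu+C\!\int|\delta D|\,dt\le C_n(\ell/R+1)\cN .
\]
So $X\le C\eps\cN$ in both cases, if $\sigma_n$ is small and $R$ is large.

Now $\delta\theta'=(f\varphi/S)\big(\delta P+O(\eps\bar P\cN)\big)$ has integral zero. Therefore $\max|\delta P|\le C\eps\bar P\cN$, and then $\max|\delta\theta|\le C\eps\cN$. Altogether $\cN\le C\eps\cN$, so the Jacobi field vanishes.
\end{proof}

\section{Long geodesics and the pendulum}

In this section $e=p^2-\omega(\theta)$ and $e_-=\max(-e,0)$.

\subsection{Cones for the pendulum}
Let $\psi_\tau$ be the flow of the vector field $\mathcal Y=(p,\omega_\theta/2)$ on the cylinder $(\R/\pi\mathbb Z)\times\R$. It preserves $e$ and has a saddle at $(\pi/2,0)$. Define
\[
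U_*=-p\tan\theta\ \text{ if }e<0,\qquad U_*=\omega_\theta/(2p)\ \text{ if }e\ge0,\ p\neq0,
\]
and $U_*=1$ at the saddle. Then $|U_*|\le1$, and $U_*$ is continuous away from the saddle and upper semicontinuous everywhere. Put $\zeta=\delta p-U_*\delta\theta$, and let $\mathcal C$ be the cone $\{\delta\theta>0,\ \zeta>0\}$.

Call $(z,\tau,w)$ \emph{admissible} if $z$ is a point of the cylinder, $0<\tau\le\frac1{20}$, $w\ge0$ and $we_-\le\frac1{20}$. To such a triple we associate the area preserving map
\[
\Lambda=d\psi_\tau\circ(\mathrm{Id}+w\,\mathcal Y\otimes de)
\]
from the tangent plane at $z$ to that at $\psi_\tau(z)$. Call the triple \emph{$\vartheta$-calm} if $\tau e_-+we_-^2\le\vartheta$.

\begin{lemma}\label{l:cone}
Let $U>U_*$ be continuous. There is $\vartheta>0$ such that for every admissible triple:
\begin{enumerate}
\item $\Lambda(0,1)\in\mathcal C$;
\item $\Lambda(1,U)$ has $\delta\theta>0$;
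\item $\Lambda(1,U)\in\mathcal C$ if the triple is $\vartheta$-calm.
\end{enumerate}
\end{lemma}
\begin{proof}
At the saddle, $\Lambda$ is the flow of $(\delta\theta,\delta p)\mapsto(\delta p,\delta\theta)$, and the claims are clear. At other points with $e\ge0$, the sign of $p$ is fixed along the orbit and $p\zeta=\frac12\delta e$ is conserved. The first factor of $\Lambda$ adds $w\,\delta e$ to $\delta\theta/p$, and under the flow $\delta\theta/p$ has derivative $\delta e/(2p^2)$. So vectors with $\delta\theta\ge0$, $\zeta>0$ are sent into $\mathcal C$.

Let $e<0$. Put $\mu=-\tan\theta$ and $b=2w|e|\le\frac1{10}$. Then $\mu p=U_*$ and $\mu^2|e|=\sin^2\theta-U_*^2\le1$. The first factor of $\Lambda$ acts by
\[
\delta\theta_1=(1-bU_*)\delta\theta+\frac{bp^2}{|e|}\zeta,\qquad
\zeta_1=(1+bU_*)\zeta-b\mu^2|e|\,\delta\theta .
\]
The linearized flow is
\[
\partial_\tau\delta\theta=U_*\delta\theta+\zeta,\qquad\partial_\tau\zeta=-|e|\,\delta\theta-U_*\zeta .
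\]
Removing the terms in $U_*$ by integrating factors, we see that the image lies in $\mathcal C$ as soon as
\begin{equation}\label{e:crit}
\delta\theta_1\ge0,\qquad\zeta_1>4\tau|e|\,\delta\theta_1 .
\end{equation}
For the vector $(0,1)$ we have $\zeta_1\ge\frac9{10}$ and $0\le|e|\delta\theta_1\le\frac1{10}$. This proves (1).

For the vector $(1,U)$ we have $\zeta=U-U_*\ge q_0$, where $q_0>0$ is the minimum of $U-U_*$ on the compact set $\{e\le0\}$. Then $\delta\theta_1\ge\frac9{10}$ and $\zeta_1\ge-\frac1{10}$, so the new slope $\delta p_1/\delta\theta_1$ is at least $-\frac{10}9$. By the Riccati equation it stays above $-2$ for time $\frac1{20}$. This proves (2).

Near the saddle $U>1$, so $\mu^2|e|\le2(1-U_*)\le2\zeta$. Elsewhere in $\{e<0\}$ the function $\mu$ is bounded, so $b\mu^2|e|\le2\mu^2\vartheta\le q_0/5$ for a calm triple and small $\vartheta$. In both cases $\zeta_1\ge\zeta/2$. On the other hand $4\tau|e|\delta\theta_1\le8\vartheta+\zeta/50$. So \eqref{e:crit} holds if $\vartheta\le q_0/20$.
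\end{proof}

For a function $U$ put $q_U=\delta\theta(\delta p-U\delta\theta)$.

\begin{lemma}\label{l:next}
Let $U,\vartheta$ be as in Lemma \ref{l:cone}, and let $\mathcal K$ be a compact set of admissible triples. There is a continuous function $U^+$ with $U_*<U^+\le2$ such that
\[
q_{U^+}(\Lambda v)>q_U(v)
\]
for every triple in $\mathcal K$ and every $v\ne0$, provided that $v$ has $\delta\theta=0$, or $\Lambda v$ has $\delta\theta=0$, or the triple is $\vartheta$-calm.
\end{lemma}
\begin{proof}
The function $U_*$ is the decreasing limit of continuous functions with values in $(U_*,2]$. By compactness, one of them, $U^+$, lies strictly below the slopes of all the vectors in (1) and (3) of Lemma \ref{l:cone} that come from $\mathcal K$.

Use the coordinates $(\delta\theta,\delta p-U\delta\theta)$ in the source and $(\delta\theta,\delta p-U^+\delta\theta)$ in the target. The matrix $(l_{ij})$ of $\Lambda$ has determinant $1$ and $l_{11},l_{12},l_{22}>0$. This settles the first two cases. For a calm triple also $l_{21}>0$. The difference of the two forms is then
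\[
l_{11}l_{21}v_1^2+2l_{12}l_{21}v_1v_2+l_{12}l_{22}v_2^2,
\]
whose determinant is $l_{12}l_{21}>0$.
\end{proof}

\subsection{The effect of one neck}
With $a,f$ given by \eqref{e:neck} for all $t\in\R$, put
\[
\Phi(x,e)=\int_\R\big(1-f\sqrt{1-e\varphi}\,\big)dt,\qquad0\le x\le3,\quad-1\le e\le\eps A(x)^2 .
\]

\begin{lemma}\label{l:neck}
Given $\eta$ and $\xi$, one can choose $W$ and $T$ with the following property. Suppose that $k\ge0$ and $-3k\le\Phi_x\le xk$ at $(x,e)$. Then $\Sigma=k-\Phi_{xx}\ge\eta/2$, and the numbers
\[
\tau=2\Phi_e,\qquad w=2\big(\Phi_{ee}+\Phi_{xe}^2/\Sigma\big)
\]
satisfy $0<\tau\le C\eps$, $0\le w\le C/\eta$ and $we_-\le C\eps$. If $k=0$, then also $\tau e_-+we_-^2\le C\eta$.
\end{lemma}
\begin{proof}
As $T\to\infty$, $\Phi$ converges in $C^2$ to $\Psi-W$, where
\[
\Psi=\frac{h(z)}{\eps^3\xi},\qquad z=\eps^4\xi^2e,\qquad
h(z)=\int_\R\Big(1-\sqrt{1-\tfrac z{1+s^2}}\Big)ds .
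\]
Here $|z|\le\eps$, and $h(z)=\frac\pi2z+O(z^2)$ is analytic. Thus
\[
\Psi_e\asymp\eps\xi,\qquad\Psi_x\asymp\eps e\xi_x,\qquad\Psi_{xe}\asymp\eps\xi_x,\qquad0\le\Psi_{ee}\le C\eps\xi,
\]
and $|\Psi_{xx}|\le C|z\Psi_x|/x$ on $[2\eta,2]$. Multiply $V$ by a large constant so that $W_{xx}\ge4|\Psi_{xx}|$ on $[0,2\eta]\cup[2,3]$. Then take $T$ so large that the $C^2$ error is at most $\eps\eta^2$.

We use \eqref{e:W} and the fact that $W_x\le0$ for $x\le1$. If $e\ge0$ and $x\ge2\eta$, the hypothesis gives $\Psi_x/x\le k+3W_{xx}$. If $e<0$, it gives $|\Psi_x|\le3k+3W_{xx}$, and moreover $|z|/x\le C\eps$ on $[2\eta,2]$. Therefore $|\Psi_{xx}|\le\frac14(k+W_{xx})$ on all of $[0,3]$, and
\[
\Sigma\ge\tfrac12(k+W_{xx}).
\]
Note that $\Phi_e,\Phi_{ee}>0$ and $|\Phi_{xe}|\le C\eps$. For $e<0$ we have $|e\Phi_{xe}|\le C|\Psi_x|+\eta^2\le C\Sigma$. The first assertions follow.

Let $k=0$ and $e<0$. Then $\Phi_x=0$, so $W_x\le\eta^2$ and $x\le1+\eta$. If $x\ge3\eta$, then $|\Psi_x|\le2\eta$. Hence $\eps|e|\le C\eta$, which gives the last assertion. If $x\le3\eta$, then $\Phi_e,\Phi_{ee}\le C\eta$. By \eqref{e:W} and the above, $|e\Phi_{xe}|$ is at most $C\eta\max(1,\Sigma)$ and at most $C\min(1,\Sigma)$. So $e^2\Phi_{xe}^2/\Sigma\le C\eta$.
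\end{proof}

We now choose the necks, together with functions $U_n$, starting from $U_1=2$. Given $U_n$, take $\vartheta_n$ from Lemma \ref{l:cone}. Choose $\eta_n$ with $C\eta_n\le\vartheta_n$, and the rest of the $n$-th neck by Lemma \ref{l:neck}. Let $U_{n+1}$ be given by Lemma \ref{l:next} for the set $\mathcal K_n$ of admissible triples with
\[
|p|\le3T_n,\qquad\tau\ge1/T_n,\qquad w\le C/\eta_n .
\]
None of this depends on the numbers $R_j,L_j$. Put $Q_n=Q-U_n(\theta,p)\,\delta\theta^2$.

\subsection{Crossing a block}
Consider a segment in the $n$-th block and a Jacobi field on it. Call an end \emph{fixed} if $\delta x=\delta\theta=0$ there.

\begin{lemma}\label{l:block}
If $R_n$ is large, the following holds for all choices of the other $R_j$ and of the $L_j$ as in Section \ref{s:column}. Let $\gamma$ be a segment in the $n$-th block that is not steep, meets the neck, and has $t$-length at least $\sigma_nR_n^2$. Consider a nonzero Jacobi field such that each end is fixed or lies on a section bounding the block. Then
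\[
Q_{n+1}(\text{final end})>Q_n(\text{initial end}).
\]
\end{lemma}
\begin{proof}
Suppose not, and take counterexamples with $R=R_n\to\infty$. Translate $t_n$ to $0$. Recall that $m=R$ for $|t|\le R^3$, and $m\ge R$ in the block.

Since $\gamma$ is not steep and meets the neck, $|p|\le3T_n$ on $\gamma$. The momentum $u$ changes by at most $C_n$, while $|x'|\ge|u|/(2m^2)$ and $x$ is bounded. The lower bound on the length thus gives $|u|\le C_n$. In particular $\kappa\to1$.

\emph{The limit system.} Write $\cH=-\kappa+\cH_1$. For bounded $u,p$, the derivatives of $\cH_1$ in $(x,u,\theta,p)$ up to order two are at most $C_n/(1+t^2)$. Outside the neck $\cH_1$ does not depend on $x$. It converges, with these derivatives, to $1-f\sqrt{1-e\varphi}$, where $f,\varphi$ are given by \eqref{e:neck}. The term $-\kappa$ only moves $x$ and $\delta x$, at the rates $(1+o(1))u/m^2$ and $(1+o(1))\delta u/m^2$. Its effect inside the neck tends to zero.

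Pick a point of $\gamma$ in the neck, and normalize $(\delta x,\delta u,\delta\theta,\delta p)$ to be a unit vector there. Pass to a subsequence. By dominated convergence we obtain a solution of the system with Hamiltonian $1-f\sqrt{1-e\varphi}$ on an interval from $t^-$ to $t^+$, and a nonzero solution of its linearization. Along them $x\in[0,3]$, $e$, $\delta x$ and $\delta e$ are constant. The values of $u,\theta,p$ and of their variations at the ends of $\gamma$ converge to those at $t^\pm$, which we mark by $\pm$.

Let $\sigma^\pm\in[0,\infty]$ be the limits of $\int dt/m^2$ over the parts of $\gamma$ after and before the chosen point. Then $\sigma^-+\sigma^+\ge\sigma_n$. If $\sigma^\pm>0$ then $t^\pm=\pm\infty$, and at an end on a section $\sigma^\pm=\infty$. Since $\gamma\subset B$,
\begin{equation}\label{e:exit}
x\pm\sigma^\pm u^\pm\in[0,3]\ \text{ if }\sigma^\pm<\infty,\qquad u^\pm=0\ \text{ if }\sigma^\pm=\infty .
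\end{equation}

The contribution of $\delta x\,\delta u$ to the increment of $Q$ is zero at a fixed end. At an end on a section it is a large multiple of $\delta u^2$ plus $O(|\delta u|)$. The other terms are bounded. Since the inequality of the lemma fails, we obtain in the limit
\begin{equation}\label{e:bc}
\delta x\pm\sigma^\pm\delta u^\pm=0\ \text{ if }\sigma^\pm<\infty,\qquad\delta u^\pm=0\ \text{ if }\sigma^\pm=\infty,
\end{equation}
and, with $v^\pm=(\delta\theta^\pm,\delta p^\pm)$,
\begin{equation}\label{e:fail}
q_{U_{n+1}}(v^+)\le q_{U_n}(v^-).
\end{equation}

\emph{Reduction to the pendulum.} The point $(\theta,p)$ follows the pendulum flow for the time $\tau=\int_{t^-}^{t^+}f\varphi/\sqrt{1-e\varphi}\,dt$. At least one of $t^\pm$ is infinite, so $\tau\ge1/T_n$. Put $k=1/\sigma^-+1/\sigma^+$.

If $k=\infty$, then $\delta x=0$ by \eqref{e:bc}. Hence $\delta\tau=w\,\delta e$ with $w=\partial_e\tau\in[0,C\eps]$.

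If $k<\infty$, the interval is all of $\R$. Then $\tau=2\Phi_e$ and $u^+-u^-=-\Phi_x$, so \eqref{e:exit} gives $-3k\le\Phi_x\le xk$. By \eqref{e:bc},
\[
-k\,\delta x=\delta u^+-\delta u^-=-\Phi_{xx}\delta x-\Phi_{xe}\delta e .
\]
Thus $\delta x=\Phi_{xe}\delta e/\Sigma$ and $\delta\tau=w\,\delta e$, with $\Sigma,w$ as in Lemma \ref{l:neck}.

In both cases $v^+=\Lambda v^-$ for a triple in $\mathcal K_n$. If $v^-=0$, then $\delta x=0$ and $\delta u$ is constant. By \eqref{e:bc} it vanishes, contrary to the normalization. So $v^-\ne0$. Passing to a further subsequence, either one end is always fixed, or both ends lie on sections. In the latter case $k=0$ and the triple is $\vartheta_n$-calm. Either way \eqref{e:fail} contradicts Lemma \ref{l:next}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:column}]
Choose the necks as above, then the $R_n$, and then the $L_n$. Suppose that the ends of a segment are conjugate. By Lemmas \ref{l:steep}, \ref{l:flight} and \ref{l:short}, it is not steep, it meets some neck, and its $t$-length exceeds $\sigma_nR_n^2$ for each neck $n$ that it meets.

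Cut it into pieces at the sections. Lemma \ref{l:block} applies to each piece that meets a neck. Any other piece is the first or the last. It adjoins a piece that runs from a section to a neck $n$, and so has $t$-length at least $R_n^3/2$ in the region $m=R_n$. Hence $|u|\le C/R_n$ on it, and Lemma \ref{l:flight} applies, because $|U_j|\le2$.

So the values of the forms $Q_j$ at the successive division points increase strictly. But they vanish at both ends of the segment, a contradiction.
\end{proof}

\section{Complete extensions of the column}\label{s:ext}

All parameters are now fixed. Constants are uniform on $B$ and independent of the large number $\lambda$ introduced below.

\subsection{The collar}
The column $\Omega$ is defined by $\rho_i\le0$, where
\[
\rho_1=-mx,\quad\rho_2=m(x-3),\quad\rho_{3}=a(\theta-\tfrac74),\quad\rho_4=a(-\theta-\tfrac74),\quad\rho_5=-t .
\]
The set where all $\rho_i\le1$ lies in $B$. Where $\rho_i\ge0$, the coefficients of $g$ are nondecreasing in the corresponding outward coordinate $\mp x$, $\pm\theta$ or $-t$. Indeed, $\xi$ is constant and $W$ increases outward for $x\notin(0,3)$. The function $\omega$ increases outward for $|\theta|\ge\frac74$, and $g$ does not depend on $t$ for $t\le0$.

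In particular the faces are weakly convex. Where $0\le\rho_i,\rho_j\le1$ and $i\ne j$, we have
\begin{equation}\label{e:rho}
\begin{gathered}
0.9\le|\nabla\rho_i|^2\le1.1,\qquad|\langle\nabla\rho_i,\nabla\rho_j\rangle|\le C\rho_i\rho_j,\\
\Hess\rho_i(X,X)\ge-C\big(\rho_i|X|^2+|d\rho_i(X)||X|\big).
\end{gathered}
\end{equation}

Let $\delta(t)>0$ be smooth and constant for $t\le0$. Put $\hat\delta=\delta+|\delta_t|+|\delta_{tt}|$ outside $\Omega$ and $\hat\delta=0$ on $\Omega$. By a partition of unity we can make $\hat\delta$ smaller than any given positive continuous function of $t$. We always assume $\hat\delta\le\lambda^{-4}$. Define
\[
y=v^2=\sum_{\rho_i>0}\rho_i^2,\qquad H=\sum_{\rho_i>0}\rho_i^2e^{-\delta/\rho_i},\qquad F=1-\lambda^2H,
\]
with $v\ge0$, and
\[
M=\{F>0\},\qquad\tilde g=F^{-2}g .
\]
The function $H$ is smooth. The expression $\rho^2e^{-\delta/\rho}$ is convex in $\rho$ and has bounded second derivatives in $(\rho,\delta)$. Therefore $v\le2/\lambda$ on $M$, $\Hess H$ is bounded, and
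\[
\nabla H=\nabla y+O(\hat\delta),\quad|\nabla H|\le Cv,\quad|\nabla y|^2\ge3y,\quad\Hess H\ge-C(v+\hat\delta)g .
\]

Since $F$ is Lipschitz, $\tilde g$ is complete. Moving $\theta$, then $x$, then $t$ inward retracts $M$ onto $\Omega$, so $M$ is simply connected. For a $g$-orthonormal pair $X,Y$, the sectional curvatures are related by
\begin{equation}\label{e:K}
\tilde K=F^2K+F\big(\Hess F(X,X)+\Hess F(Y,Y)\big)-|\nabla F|^2 .
\end{equation}
Thus $|\tilde K|\le C\lambda^2$. Put $v_0=\lambda^{-3}$. For $v\ge v_0$ we get $\tilde K\le C+C\lambda^2v-\lambda^4v^2$. So $\tilde K\le C$ everywhere, and $\tilde K\le-\lambda/2$ where $v\ge\lambda^{-3/2}$.

A unit speed $\tilde g$-geodesic satisfies $\nabla_{\dot\gamma}\dot\gamma=\lambda^2F\nabla H+2(\dot F/F)\dot\gamma$, where $\nabla$ refers to $g$. For large $\lambda$, \eqref{e:rho} gives
\begin{align}
\tfrac d{ds}\big(F^{-2}\dot y\big)&\ge\lambda^2y&&\text{almost everywhere on }\{v\ge v_0\},\label{e:y}\\
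\ddot\rho_i&\ge\lambda^2\rho_i-C|\dot\rho_i|-C\lambda^2\hat\delta&&\text{on }\{v\le v_0,\ \rho_i>0\}.\label{e:rhoeq}
\end{align}

\subsection{Leaving the thin part}
\begin{lemma}\label{l:escape}
The function $\delta$ can be chosen so that the following holds. For every complete $\tilde g$-geodesic, $I=\{s:v\le v_0\}$ is an interval or is empty. If $d(s)$ is the distance from $s$ to $\R\setminus I$, then on $I$
\[
\lambda^2(v+\hat\delta)\le C\lambda^{-1}e^{-\lambda d(s)/2}.
\]
\end{lemma}
\begin{proof}
By \eqref{e:y}, $y$ has no local maximum above $v_0^2$, so $I$ is connected.

Where $\rho_i\ge0$, the coefficients of $\tilde g$ are also nondecreasing in the outward coordinate. So the outward momentum is nondecreasing. Hence, starting from a point with $\rho_i>0$, in at least one direction the outward coordinate never decreases. Call that half-geodesic \emph{outgoing}. Along it $\rho_i>0$ and $\dot\rho_i\ge-C\rho_i$.

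We claim that for each integer $j\ge-1$ there is $k_j$ with the following property. If $\hat\delta\le1/k_j$ for $t\in[j-1,j+1+2k_j]$, then no outgoing geodesic starting at $t\in[j,j+1]$ stays for time $k_j$ in $\{v\le v_0,\ t\ge j-1\}$.

Otherwise we obtain, in the limit, a geodesic ray in $\{v\le v_0\}$ for the $C^{1,1}$ metric with $H=y$. It has $\rho_i\ge0$ and $\dot\rho_i\ge-C\rho_i$ for some $i$, and satisfies \eqref{e:rhoeq} with $\hat\delta=0$. The maximum principle gives $\rho_l\le v_0e^{-\lambda s/2}$ for every $l$, and hence $\rho_i\equiv0$. So the outward momentum vanishes identically. On the faces $i=3,4$, where $\omega_\theta\ne0$, this forces $\dot t=0$. On the faces $i=1,2$, where $W_x\ne0$, it forces $\dot t=0$ whenever $|t-t_n|\le T_n/4$. On the fifth face $t=0$. In all cases the ray stays in a compact set and $v\to0$. It then accumulates on a complete $g$-geodesic in a compact part of $\Omega$. This was excluded after Lemma \ref{l:steep}, and the claim is proved.

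The conditions imposed on $\delta$ are locally finite, so we can meet all of them. By induction on $j$, an outgoing geodesic starting at $t\le j+1$ leaves $\{v\le v_0\}$ within the time $S_j=k_{-1}+\dots+k_j$. Require in addition that $\hat\delta\le\lambda^{-4}e^{-\lambda S_j}$ for $t\in[j,j+1]$. Then $\hat\delta\le\lambda^{-4}e^{-\lambda d(s)}$ on $I$.

Let $b(s)$ be the sum of $v_0e^{-\lambda|s-s_1|/2}$ over the finite ends $s_1$ of $I$. Then $\ddot b=\lambda^2b/4$, $|\dot b|\le\lambda b/2$ and $\hat\delta\le b/\lambda$. By \eqref{e:rhoeq}, $\rho_i-b$ has no positive interior maximum. The same is true after adding to $b$ a small multiple of $\cosh(\lambda s/2)$, which takes care of unbounded $I$. Hence $\rho_i\le b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ext}]
It remains to show that the index form $\mathcal I$ of each complete $\tilde g$-geodesic $\gamma$ is positive on nonzero normal fields $J$ of compact support.

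Consider first a half-geodesic that starts with $v\ge v_0$ and $\dot y\ge0$. By \eqref{e:y} it reaches $\{v\ge\lambda^{-3/2}\}$ within the time $C\lambda^{-1}\log\lambda$ and stays there. Until then $\tilde K\le C$, and afterwards $\tilde K\le-\lambda/2$. So its index form is positive definite and satisfies
\begin{equation}\label{e:out}
\mathcal I(J)\ge c\sqrt\lambda\,|J(0)|^2 .
\end{equation}
If $I$ is empty and $y$ has a minimum, apply \eqref{e:out} to both halves. If $I$ is empty and $y$ has no minimum, then \eqref{e:y} forces $v\ge\lambda^{-3/2}$ throughout, so the curvature is negative along $\gamma$. If $I=\R$, then $\gamma$ lies in $\Omega$ and Proposition \ref{p:column} applies.

In the remaining case let $s_*$ be the midpoint of $I$ if $I$ is compact. If $I$ is a half-line, let $s_*$ be a point far out on it, beyond the support of $J$, and discard the part of $I$ past $s_*$. Put $\beta(s)=\lambda^{-1}e^{-\lambda d(s)/2}$. This function grows at the exponential rate $\lambda/2$ as $s$ moves away from $s_*$.

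Let $\gamma_0$ be the unit speed $g$-geodesic tangent to $\gamma$ at $s_*$. By Lemma \ref{l:escape}, the connections of $g$ and $\tilde g$ differ by $O(\beta)$ along $\gamma|_I$. For large $\lambda$, Gronwall's inequality shows that $\gamma$, $\gamma_0$ and their parallel frames are $O(\beta)$-close on $I$. By \eqref{e:K}, the curvature operators in these frames satisfy $\tilde{\mathcal R}\le\mathcal R_0+C\beta$.

The geodesic $\gamma_0$ continues in $B$ for a time $\frac12$ beyond both ends of $I$, and it has no conjugate points. So its Riccati equation has a symmetric solution $\mathcal U$ on this larger open interval. By Sturm comparison, $|\mathcal U|\le C$ on $I$. Put $Z=\dot J-\mathcal UJ$, and let $E$ be the sum of $|J|^2$ over the ends of $I$. Then
\[
\int_I|\dot J|^2-\langle\mathcal R_0J,J\rangle\ge\int_I|Z|^2-CE,\qquad
|J(s)|^2\le Ce^{Cd(s)}\Big(E+\int_I|Z|^2\Big).
\]
For large $\lambda$ the second inequality absorbs the error $C\int\beta|J|^2$. Adding \eqref{e:out} for the parts of $\gamma$ outside $I$, we get
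\[
\mathcal I(J)\ge\tfrac12\int_I|Z|^2+(c\sqrt\lambda-C)E .
\]
This is positive unless $J$ vanishes on $I$. In that case the outer parts give a positive contribution.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Let $(M,\tilde g)$ be given by Propositions \ref{p:column} and \ref{p:ext}. It is complete, simply connected and has no conjugate points. So it is diffeomorphic to $\R^3$ and all its geodesics are minimizing.

We have $W_n(1)=0$ and $\partial_xW_n(1)=0$ for every $n$. Hence the force $\cH_x$ vanishes when $x=1$, $u=0$ and $e=0$. It follows from \eqref{e:H} that the two curves
\[
x=1,\qquad u=0,\qquad p=\pm\cos\theta,\qquad\theta'=\pm\varphi\cos\theta,\qquad\theta(0)=0,
\]
defined for $t\ge0$, are geodesics. They satisfy $|\theta|<\pi/2$, so they lie in $\Omega$ and are geodesics of $\tilde g$. Let $\alpha,\beta$ be their arc length parametrizations. They start at the same point in different directions, and the isometry $\theta\mapsto-\theta$ of $g$ interchanges them.

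In particular they reach $t=t_n$ at the same arc length $s_n\to\infty$. There $a=\eps^{-2}$, and the $\theta$-segment joining them gives
\[
d(\alpha(s_n),\beta(s_n))\le\pi\sqrt{\eps^{-4}+1}\qquad\text{for all }n .
\]

At $t=(t_n+t_{n+1})/2$ their $\theta$-coordinates differ by at least a fixed $\theta_0>0$. A curve joining these two points either moves by $L_n/6$ in $t$, or stays where $a\ge\eps L_n/3$. Since $\tilde g\ge g$, its length is at least $\min(L_n/6,\eps\theta_0L_n/3)$, which tends to infinity.

Finally, multiplying $\tilde g$ by a large constant puts its sectional curvatures in $[-1,1]$.
\end{proof}

\end{document}
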